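\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\ca}{\curvearrowright}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Ast}{\mathop{\scalebox{1.5}{\raisebox{-0.2ex}{$\ast$}}}}

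\begin{document}

\title{Property (T) group factors with prescribed\\ outer automorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-12mm}

\begin{abstract}
Chifan, Ioana, Osin and Sun proved that every countable group is isomorphic to $\Out(\LL(G))$ for some ICC group $G$ with Kazhdan's property (T). We give a short proof of this theorem in its strong form, which provides a continuum of pairwise not stably isomorphic examples. The prescribed group enters the construction only after a single Dehn filling, so no residual finiteness is needed. Unwanted automorphisms are removed by an elementary argument in a free group.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a countable group. The left translation operators $u_g$, $g\in G$, on $\ell^2(G)$ generate the \emph{group von Neumann algebra} $\LL(G)$. For $G\ne\{1\}$, this algebra is a II$_1$ factor exactly when $G$ is \emph{ICC}, that is, when every non-trivial element has infinitely many conjugates. The \emph{outer automorphism group} $\Out(\M)$ of a II$_1$ factor $\M$ is the group of its $*$-automorphisms modulo those of the form $\Ad(u)\colon x\mapsto uxu^*$, with $u\in\M$ unitary. The \emph{fundamental group} $\mathcal F(\M)\le \mathbb R_{>0}$ is generated by the traces of the projections $p$ such that $p\M p\cong\M$. Two II$_1$ factors are \emph{stably isomorphic} if one of them is isomorphic to a corner of the other.

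Connes \cite{Co80} discovered that $\Out(\LL(G))$ is countable when $G$ is ICC and has property (T). Jones \cite{Jo00} conjectured that, for such $G$, it is accounted for by the characters and the automorphisms of $G$:
\begin{equation}\label{Eq:Jones}
\Out(\LL(G))\cong \Char(G)\rtimes\Out(G).
\end{equation}

Without property (T), factors with prescribed outer automorphism groups were obtained through Popa's deformation/rigidity theory. Compact abelian groups were realized by Ioana, Peterson and Popa \cite{IPP08}, finitely presented groups by Popa and Vaes \cite{PV08}, and all countable groups by Vaes \cite{Va08}. On the group theoretic side, Ollivier and Wise \cite{OW07} and Belegradek and Osin \cite{BO08} used versions of the Rips construction to embed any countable group in the outer automorphism group of a Kazhdan group. The converse to Connes' theorem was established by Chifan, Ioana, Osin and Sun \cite[Theorem 1.5]{CIOS2}. We reprove it in the strong form of \cite[Corollary 2.12]{CIOS2}.

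\begin{thm}[Chifan--Ioana--Osin--Sun]\label{Main}
For every countable group $Q$, there are $2^{\aleph_0}$ infinite ICC groups $G$ with property (T) whose factors $\LL(G)$ are pairwise not stably isomorphic and satisfy
$$
\Out(\LL(G))\cong Q\qquad\text{and}\qquad \mathcal F(\LL(G))=\{1\}.
$$
These groups can be chosen perfect and such that the natural map $\Out(G)\to\Out(\LL(G))$ is an isomorphism. In particular, they satisfy \eqref{Eq:Jones}.
\end{thm}

In \cite{CIOS2}, this is deduced from a description of all isomorphisms within a large class of group factors \cite[Theorem 2.9]{CIOS2} and a separate computation of $\Out(G)$. We neither use nor reprove that description. Instead, we choose the groups so that $\Out(\LL(G))$ can be computed directly. Several ideas come from \cite{CIOS1,CIOS2}, as explained in the next section, but no result of these papers is assumed. The general theorems that we quote are stated in Sections \ref{Sec:GP} and \ref{Sec:VP}.

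\section{Outline of the paper}

\subsection{The groups}

Let a group $H$ act on a set $I$, and let $\ZZ^{(I)}$ be the corresponding permutation module. We work with extensions
\begin{equation}\label{Eq:ext}
1\longrightarrow \ZZ^{(I)}\longrightarrow W\stackrel{\e}\longrightarrow H\longrightarrow 1
\end{equation}
that induce this module structure on the kernel. They are examples of the \emph{wreath-like products} of \cite{CIOS1}. Our group $H$ has a normal subgroup $B$ with $H/B\cong Q$, and the group in Theorem~\ref{Main} is $G=\e^{-1}(B)$. This general shape, and the use of the Cohen--Lyndon property to produce such extensions with $G$ Kazhdan, are taken from \cite{CIOS1,CIOS2}. We depart from \cite{CIOS2} in two ways.

The first concerns the order of the construction. In \cite{CIOS2}, the group $Q$ is encoded in a peripheral subgroup of a relatively hyperbolic group, and the analysis of $\LL(G)$ later requires a hyperbolic Dehn filling. To guarantee one, the peripheral subgroup is made residually finite, by an inductive small cancellation argument resting on the work of Agol, Haglund and Wise. We perform the filling first, in a group $\Gamma$ that does not depend on $Q$. Its kernel is a free product of conjugates of one free subgroup. Arbitrary relations can then be imposed on this subgroup: the kernel remains a free product and the hyperbolic quotient does not change. As a result, $B$ has a free normal subgroup $S$ such that $B/S$ is torsion-free hyperbolic (Section \ref{Sec:WR}).

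The second concerns the automorphisms of $B$ that do not come from $H$. As in \cite{PV08,Va08,CIOS2}, we exclude them by means of the stabilizers of the action on $I$. In \cite{CIOS2}, the stabilizer is found by showing that $\Aut(B)$ is relatively hyperbolic, using actions on $\mathbb R$-trees and quasi-isometry invariance, and performing a Dehn filling in $\Aut(B)$. We only use that $\Aut(B)$ is countable. A diagonal argument gives a subgroup $\Lambda\le S$ which no automorphism of $B$ maps into itself, except for conjugations by elements of $\Lambda$ (Section \ref{Sec:Mark}). We take $I=H\sqcup H/\Lambda$.

\subsection{The factors}

Conjugation in $W$ defines a homomorphism $Q\cong W/G\to \Out(\LL(G))$, which is easily seen to be injective. To prove surjectivity, we first show that $\LL(\ZZ^{(I)})$ is the only Cartan subalgebra of $\LL(G)$ up to unitary conjugacy. Following Chifan, Ioana and Kida \cite{CIK15}, we apply theorems of Popa and Vaes first to $B/S$ and then to $S$. Since $B/S$ is torsion-free, a Cartan subalgebra can be conjugated entirely into $\LL(\e^{-1}(S))$, and this is an ordinary crossed product by a free group. Thus the finite index arguments and the results on amalgamated free products used in \cite{CIOS2} are not needed.

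By Popa's orbit equivalence superrigidity, an automorphism of $\LL(G)$ now yields an automorphism of $B$. The choice of $\Lambda$ forces the latter to come from $H$, so after composing with an element of $W$ we may assume it is trivial. What remains is a $1$-cocycle for $G\ca\TT^I$. As in \cite{CIOS1,CIOS2}, Popa's cocycle superrigidity for this non-free action untwists it. Because the automorphism of $B$ is already known to lift to $G$, the comultiplication argument of \cite[Section 7.1]{CIOS2} is not needed either.

\section{Group theoretic preliminaries}\label{Sec:GP}

We write $\nc{Z}$ for the normal closure of a subset $Z$, and $G_{ab}$ for the abelianization of $G$. The group $G$ is \emph{perfect} if $G_{ab}$ is trivial. Perfectness and property (T) pass to quotients. Groups with property (T) are finitely generated and have finite abelianization \cite{BHV08}.

We need two theorems on relatively hyperbolic groups. The output of the first is the input of the second, so the definition of relative hyperbolicity will play no role.

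\begin{thm}[Osin {\cite[Theorem 2.4]{Os10}}; see {\cite[Theorem 2.1]{BO08}}]\label{Thm:SC}
Let $U$ be a torsion-free hyperbolic group, $U_0\le U$ a non-cyclic subgroup, and $F$ a free group of finite rank. For every finite set $Z\subset U*F$, there are elements $w_z\in U_0$, $z\in Z$, such that the group
$$
\Gamma=(U*F)/\nc{zw_z\mid z\in Z}
$$
is torsion-free, the natural map $F\to\Gamma$ is injective, and $\Gamma$ is hyperbolic relative to $F$.
\end{thm}

The statement in \cite{BO08} applies to any torsion-free group hyperbolic relative to $F$, such as $U*F$, and requires $U_0$ to be \emph{suitable}. This means that $U_0$ has elements of infinite order not conjugate into $F$, and that the maximal virtually cyclic subgroups containing such elements have trivial intersection. Every non-cyclic $U_0\le U$ is suitable, because distinct maximal cyclic subgroups of the torsion-free hyperbolic group $U*F$ intersect trivially.

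\begin{thm}[Osin, Sun]\label{Thm:DF}
Let $\Gamma$ be a finitely generated group hyperbolic relative to a subgroup $F$. There is a finite set $\Omega\subset F\setminus\{1\}$ with the following property. Let $F_1\lhd F$ be disjoint from $\Omega$, and let $R$ be its normal closure in $\Gamma$. Then:
\begin{enumerate}
\item[(a)] $R\cap F=F_1$, and $\Gamma/R$ is hyperbolic if $F/F_1$ is hyperbolic;
\item[(b)] $R=\Ast_{t\in T_0}tF_1t^{-1}$ for some left transversal $T_0$ of $FR$ in $\Gamma$.
\end{enumerate}
\end{thm}

Part (a) is the Dehn filling theorem \cite[Theorem 1.1 and Corollary 1.2]{Os07}; see also \cite{GM08}. Part (b) is the Cohen--Lyndon property \cite[Theorem 2.5]{Su20}.

We also use the Stallings--Swan theorem that torsion-free virtually free groups are free \cite{Sw69}, and the following classical facts (see \cite{LS77}).
\begin{itemize}
\item Every countable group embeds in a $2$-generated group.
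\item A subgroup of a free product that meets all conjugates of the factors trivially is free. The centralizer of a non-trivial element is cyclic or lies in a conjugate of a factor. A proper free factor contains no non-trivial normal subgroup.
\item (Greendlinger's lemma.) If a set of relators satisfies $C'(1/6)$, then every non-trivial reduced word in its normal closure is longer than half of some relator.
\end{itemize}

\section{Wreath-like products with property (T)}\label{Sec:WR}

\subsection{A Rips construction with the Cohen--Lyndon property}

The proof of the next proposition combines the Rips construction of \cite{BO08}, in the variant of \cite[Section 3.2]{CIOS2}, with a device from \cite[Section 4.3]{CIOS2}: one fills along small cancellation words that are part of a free basis. The additional feature here is that the elements $a,b$ killed by the filling form a basis of the Rips quotient.

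\begin{prop}\label{Prop:Gamma}
There exist a countable group $\Gamma$, a normal subgroup $N\lhd\Gamma$, and elements $a,b\in\Gamma$ and $c\in N$ such that, for $R=\nc{a,b,c}$, the following hold.
\begin{enumerate}
\item[(a)] $N$ is perfect and has property (T), and $\Gamma/N$ is free with basis $aN,bN$.
\item[(b)] $R$ is free with basis $\{tat^{-1},\,tbt^{-1},\,tct^{-1}\mid t\in T\}$ for some transversal $T$ of $R$ in $\Gamma$.
\item[(c)] $K=\Gamma/R$ is a torsion-free non-elementary hyperbolic group.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ be a torsion-free cocompact lattice in $Sp(2,1)$, with a finite generating set $Y$. It is non-elementary hyperbolic and has property (T), so $U_0=[U,U]$ has finite index and is not cyclic. Let $F$ be free with basis $a_0,b_0,c_0,x,y$. Apply Theorem \ref{Thm:SC} to
$$
Z=Y\cup\{c_0,x,y\}\cup\{szs^{-1}\mid z\in Y,\ s\in\{a_0^{\pm1},b_0^{\pm1}\}\},
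$$
and let $N$ be the image of $U$ in the resulting group $\Gamma$. Then $N$ has property (T), and the image of $Z$ lies in $[N,N]$. Hence $N$ is perfect, contains $c_0,x,y$, and is normal. All the relators $zw_z$ become trivial when $U,c_0,x,y$ are killed, so $\Gamma/N$ is free with basis $a_0N,b_0N$.

For a large integer $n$, put
$$
a=a_0v_1,\quad b=b_0v_2,\quad c=c_0v_3,\qquad\text{where}\quad v_i=xy^{in+1}xy^{in+2}\cdots xy^{in+n}.
$$
Since $v_i\in N$, we have $c\in N$ and (a) holds. The words $a,b,c$ are longer than $n^2$. A piece for these words contains none of $a_0^{\pm1},b_0^{\pm1},c_0^{\pm1}$ and at most one letter $x^{\pm1}$, so its length is at most $8n+1$. Thus they satisfy $C'(1/6)$ for large $n$. By Greendlinger's lemma, we can fix $n$ so that their normal closure $F_1$ in $F$ misses the set $\Omega$ of Theorem \ref{Thm:DF}.

Let $F_0=\langle x,y\rangle$. As $a,b,c,x,y$ is a basis of $F$, we have $F=F_1\rtimes F_0$, and $F_1$ is freely generated by the conjugates of $a,b,c$ by the elements of $F_0$. By Theorem \ref{Thm:DF}(a), $F_0$ maps isomorphically onto $FR/R$, and $K$ is hyperbolic. It is non-elementary since it contains $F_0$. If $T_0$ is given by Theorem \ref{Thm:DF}(b), the products $ts$ with $(t,s)\in T_0\times F_0$ represent each coset of $R$ exactly once. This proves (b) with $T=T_0F_0$.

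It remains to show that every finite cyclic subgroup $C\le K$ is trivial. Its preimage $\widetilde C\le\Gamma$ is torsion-free and contains the free group $R$ with finite index, so it is free. By (b), $R_{ab}$ is a free $\ZZ K$-module, hence a free $\ZZ C$-module. Therefore $H^2(C,R_{ab})=0$ and $\widetilde C/[R,R]\cong R_{ab}\rtimes C$. It follows that $C$ embeds in the torsion-free group $\widetilde C_{ab}$.
\end{proof}

\subsection{Inserting a countable group}

\begin{prop}\label{Prop:H}
For every countable group $Q$, there is a countable group $H$ with normal subgroups $S\le B$ such that the following hold.
\begin{enumerate}
\item[(a)] $H/B\cong Q$, the group $B$ has property (T), and $B/S$ is torsion-free non-elementary hyperbolic.
\item[(b)] $S$ is free of infinite rank and has trivial centralizer in $H$.
\item[(c)] For every countable $H$-set $I$, there is an extension \eqref{Eq:ext} in which $\e^{-1}(B)$ is perfect and has property (T).
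\end{enumerate}
\end{prop}

\begin{proof}
We keep the notation of Proposition \ref{Prop:Gamma}. Embed $Q\times\ZZ$ in a $2$-generated group $P=\langle a,b\mid J\rangle$, so that $Q$ has infinite index in $P$. Regard the words from $J$ as elements of $\Gamma$ and put
$$
\widehat\Gamma=\Gamma/\nc{J},\qquad \overline\Gamma=\Gamma/\nc{J,c},\qquad D=\ker(\widehat\Gamma\to\overline\Gamma).
$$
Since $\Gamma=RT$, the normal closure in $\Gamma$ of a set $Z\subset R$ equals the normal closure in $R$ of $\bigcup_{t\in T}tZt^{-1}$. By Proposition \ref{Prop:Gamma}(b), the images of $R$ in $\widehat\Gamma$ and $\overline\Gamma$ are therefore
\begin{equation}\label{Eq:R}
\widehat R=\Big(\Ast_{t\in T}P_t\Big)*\Big(\Ast_{t\in T}\langle tct^{-1}\rangle\Big)\qquad\text{and}\qquad \overline R=\Ast_{t\in T}P_t.
\end{equation}
Here $P_t\cong P$ is the image of $t\langle a,b\rangle t^{-1}$, and each $\langle tct^{-1}\rangle$ is infinite cyclic.

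Let $B$ be the image of $N$ in $\overline\Gamma$. By Proposition \ref{Prop:Gamma}(a), $\overline\Gamma/B=P$, and every $P_t$ maps isomorphically onto this quotient. Let $H\le\overline\Gamma$ be the preimage of $Q$, and let $S=B\cap\overline R$. Since $B\overline R=\overline\Gamma$, we have $B/S\cong\overline\Gamma/\overline R=K$. This proves (a).

The group $S$ is the kernel of $\overline R\to P$. It is non-trivial and meets all conjugates of the $P_t$ trivially, so it is free. Being normal, it does not lie in the product of finitely many of the factors $P_t$. As $T$ is infinite, $S$ is not finitely generated. Let $C$ be the centralizer of $S$ in $\overline\Gamma$. The description of centralizers in free products gives $C\cap\overline R=\{1\}$. Both subgroups are normal, so $C$ centralizes $\overline R$. Given $g\in C$ and $t\in T$, write $gt=rt'$ in $\overline\Gamma$, with $r\in\overline R$ and $t'\in T$. Then $P_t=gP_tg^{-1}=rP_{t'}r^{-1}$. This forces $t=t'$, and so $g=r\in C\cap\overline R=\{1\}$. This proves (b).

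Finally, $D$ is the kernel of the retraction $\widehat R\to\overline R$ in \eqref{Eq:R}. Hence it is freely generated by the elements $(rt)c(rt)^{-1}$, where $r\in\Ast_{s\in T}P_s$ and $t\in T$. The products $rt$ form a transversal of $D$ in $\widehat\Gamma$, so $D_{ab}$ is a free $\ZZ\overline\Gamma$-module of rank one. As $H$ has infinite index in $\overline\Gamma$, it is a free $\ZZ H$-module of infinite rank. We can thus choose an $H$-equivariant surjection $D_{ab}\to\ZZ^{(I)}$. The kernel $D_0$ of the resulting map $D\to\ZZ^{(I)}$ is normal in the preimage $\widehat H\le\widehat\Gamma$ of $H$, and $W=\widehat H/D_0$ is an extension of the form \eqref{Eq:ext}. Since $c\in N$, the image of $N$ in $\widehat\Gamma$ contains $D$, so it is the full preimage of $B$. Thus $\e^{-1}(B)$ is a quotient of $N$, which proves (c).
\end{proof}

\section{Constructing subgroups with no symmetries}\label{Sec:Mark}

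From now on, we fix $Q$ and groups $S\le B\le H$ as in Proposition \ref{Prop:H}.

\begin{defn}\label{Def:marker}
A proper subgroup $\Lambda$ of $S$ is a \emph{marker} if:
\begin{enumerate}
\item[(M1)] whenever $g\in B$ and $g^k\in\Lambda$ for some $k\ge1$, we have $g\in\Lambda$;
\item[(M2)] every $\alpha\in\Aut(B)$ with $\alpha(\Lambda)\le\Lambda$ is conjugation by an element of $\Lambda$.
\end{enumerate}
\end{defn}

By (M1), a marker has infinite index in $S$. This section is devoted to the following.

\begin{prop}\label{Prop:marker}
There are $2^{\aleph_0}$ markers.
\end{prop}

Fix a basis $x_1,x_2,\ldots$ of $S$ and let $S_m=\langle x_1,\ldots,x_m\rangle$. A \emph{stage} is a pair $(m,A)$, where $A$ is a free factor of $S_m$. A stage $(n,A')$ \emph{extends} $(m,A)$ if $n\ge m$ and $A'\cap S_m=A$. This relation is transitive.

\begin{lem}\label{Lem:stage}
Let $(m,A)$ be a stage, and suppose that $\alpha\in\Aut(B)$ is not conjugation by an element of $A$. Then some extension $(n,A')$ of $(m,A)$ satisfies $\alpha(A')\not\le A'$.
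\end{lem}

\begin{proof}
Call a tuple of elements of $S$ \emph{admissible} if appending it to $(x_1,\ldots,x_m)$ gives part of a basis of some $S_n$. If $w$ is admissible, then $(n,A*\langle w\rangle)$ extends $(m,A)$ for some $n$. Arguing by contradiction, we may thus assume that
$$
\alpha(w)\in A*\langle w\rangle\quad\text{for every admissible } w.
$$

Let $(x,y)$ be an admissible pair, so that each of $x$, $y$, $xy$ is admissible. Fix a basis of $A$ and consider the reduced word for $\alpha(xy)$ in the free group $A*\langle x\rangle*\langle y\rangle$. In the product $\alpha(x)\alpha(y)$, only letters of $A$ can cancel. So our word retains all the letters $x^{\pm1}$ of $\alpha(x)$ and all the letters $y^{\pm1}$ of $\alpha(y)$, and the former precede the latter. On the other hand, it is obtained without cancellation from a reduced word of $A*\langle z\rangle$ by substituting $xy$ for $z$. An occurrence of $z^{-1}$, or two occurrences of $z$, would put a letter $y^{\pm1}$ before a letter $x^{\pm1}$. Therefore $\alpha(xy)\in A\cup AxyA$, and one of the following holds:
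\begin{enumerate}
\item[(i)] $\alpha(x)\in A$ and $\alpha(y)\in A$;
\item[(ii)] $\alpha(x)\in Ax\nu^{-1}$ and $\alpha(y)\in\nu yA$ for some $\nu\in A$.
\end{enumerate}

Now take $y=x_{m+1}$, and let $X$ be the set of all $x$ such that $(x,y)$ is admissible. We have $X=X^{-1}$. Also, $X$ generates $S$, as it contains $x_kS_{k-1}$ for all $k>m+1$. If $\alpha(y)\in A$, then (i) holds for all $x\in X$. The proper free factor $A$ of $S$ then contains the non-trivial normal subgroup $\alpha(S)$ of $B$, which is impossible. So (ii) holds for all $x\in X$, with one element $\nu$ determined by $\alpha(y)$. Applying (ii) to $x$ and to $x^{-1}$, we get
$$
\alpha(x)\in Ax\nu^{-1}\cap\nu xA=\{\nu x\nu^{-1}\}.
$$
Thus $\beta=\Ad(\nu^{-1})\circ\alpha$ fixes $S$ pointwise. For $g\in B$ and $s\in S$, we have $\beta(g)s\beta(g)^{-1}=\beta(gsg^{-1})=gsg^{-1}$. As $S$ has trivial centralizer, $\beta(g)=g$. Hence $\alpha=\Ad(\nu)$, a contradiction.
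\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:marker}]
Since $B$ is finitely generated, we can list its automorphisms as $\alpha_1,\alpha_2,\ldots$. Starting from $(1,\{1\})$, we build a sequence of stages, each extending the previous one. Step $i$ consists of two moves.

If $\alpha_i$ is conjugation by an element of the current subgroup, the first move does nothing. Otherwise, Lemma \ref{Lem:stage} lets us pass to a stage $(n,A')$ with an element $w\in A'$ such that $\alpha_i(w)\notin A'$. If $\alpha_i(w)\in S$, we increase $n$ so that $\alpha_i(w)\in S_n$. In either case, $\alpha_i(w)$ belongs to no later subgroup. We fix one such move for every $i$ and every stage. The second move is a free choice: from the current stage $(m,A)$, we pass either to $(m+1,A)$ or to $(m+1,A*\langle x_{m+1}\rangle)$.

Let $\Lambda$ be the union of the subgroups obtained. Then $\Lambda\cap S_m=A$ for every stage $(m,A)$ of the sequence. Hence $x_1\notin\Lambda$, and distinct sequences of choices give distinct subgroups. The first moves ensure (M2). Finally, if $g^k\in\Lambda$, then $g\in S$ because $B/S$ is torsion-free. The element $g^k$ lies in a free factor of $S$ contained in $\Lambda$, and free factors of a free group are closed under taking roots. This gives (M1).
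\end{proof}

\section{Preliminaries on von Neumann algebras}\label{Sec:VP}

\subsection{Cartan subalgebras and intertwining}

All von Neumann algebras below have separable predual and a fixed faithful normal tracial state $\tau$. The trace preserving conditional expectation onto a subalgebra $\cN$ is denoted by $E_\cN$. A \emph{Cartan subalgebra} $\cP\subset\M$ is a maximal abelian subalgebra whose normalizing unitaries generate $\M$. In this case, $\cP p$ is Cartan in $p\M p$ for every non-zero projection $p\in\cP$. If $\M$ is a II$_1$ factor, then $\cP$ is diffuse, and projections in $\cP$ of equal trace are conjugate by a normalizing unitary. By a theorem of Dye \cite{Dy63} (see also \cite{Ao03}), $\cP$ is Cartan in every von Neumann algebra between $\cP$ and $\M$.

Let $V$ be an abelian normal subgroup of a countable group $G$. Then $\LL(V)=\LL^\infty(\widehat V)$, and conjugation induces a probability measure preserving (pmp) action $G/V\ca\widehat V$. Suppose that this action is (essentially) free. Then $\LL(V)$ is Cartan in $\LL(G)$, and $\LL(G)$ is a factor if the action is ergodic. The equivalence relation of the inclusion $\LL(V)\subset\LL(G)$, in the sense of \cite{FM77}, is the orbit relation. That is, the transformations of $\widehat V$ induced by normalizing unitaries are exactly the elements of the full group of $G/V\ca\widehat V$.

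For von Neumann subalgebras $\cP,\cN\subset\M$, one writes $\cP\prec_\M\cN$ if there is no sequence of unitaries $a_n\in\cP$ with $\|E_\cN(xa_ny)\|_2\to0$ for all $x,y\in\M$. We use Popa's intertwining theorem \cite{Po06} in the following form.

\begin{lem}[{\cite[Lemma 1.5]{Io12}}]\label{Lem:masa}
Suppose that $\cP\subset\M$ is maximal abelian and $\cP\prec_\M\cN$. Then there are projections $p\in\cP$ and $q\in\cN$, a $*$-homomorphism $\psi\colon\cP p\to q\cN q$ with maximal abelian image, and a non-zero partial isometry $v\in q\M p$ such that $\psi(x)v=vx$ for all $x\in\cP p$.
\end{lem}

\begin{thm}[Popa--Vaes]\label{Thm:PV}\mbox{}
\begin{enumerate}
\item[(a)] Let $K$ be a non-elementary hyperbolic group and $\cP\subset\M\ovt\LL(K)$ an abelian von Neumann subalgebra. Then either $\cP\prec_{\M\ovt\LL(K)}\M\otimes1$, or some state on $\M\ovt\mathbb B(\ell^2K)$ is invariant under conjugation by all unitaries of $\M\ovt\LL(K)$ that normalize $\cP$.
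\item[(b)] Let $S\ca X$ be a free ergodic pmp action of a countable non-abelian free group. Then every Cartan subalgebra of $\LL^\infty(X)\rtimes S$ is unitarily conjugate to $\LL^\infty(X)$.
\end{enumerate}
\end{thm}

Part (a) is \cite[Theorem 1.4]{PV14b} for the trivial action of $K$ on $\M$; the state comes from the definition of amenability relative to $\M\otimes 1$. Part (b) is \cite[Theorem 1.2]{PV14a}.

\subsection{Cocycle and orbit equivalence superrigidity}

An action of a group $G$ on a countable set $I$ gives a generalized Bernoulli action on $\TT^I=\widehat{\ZZ^{(I)}}$, equipped with the Haar measure. We denote by $\sigma$ the induced action on $\LL^\infty(\TT^I)$. A subgroup of $G$ acts ergodically if and only if all its orbits in $I$ are infinite.

\begin{thm}[Popa, {\cite[Theorems 0.1 and 0.3]{Po07}}]\label{Thm:Popa}
Let $G$ be a countable group with property (T) acting on a non-empty countable set $I$ with infinite orbits, and let $X=\TT^I$.
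\begin{enumerate}
\item[(a)] Let $(c_g)_{g\in G}$ be unitaries in $\LL^\infty(X)$ with $c_{gh}=c_g\sigma_g(c_h)$. Then $c_g=\chi(g)v\sigma_g(v^*)$ for some character $\chi\colon G\to\TT$ and some unitary $v\in\LL^\infty(X)$. Here the action $G\ca X$ need not be free.
\item[(b)] Assume that $G$ is torsion-free and acts freely on $X$. Let $G_1\ca X_1$ be a free ergodic pmp action of a countable group, and let $Y\subset X_1$ have measure $t>0$. Let $\Phi\colon X\to Y$ be an isomorphism from the orbit relation of $G$ onto the restriction to $Y$ of the orbit relation of $G_1$. Then there are an embedding $\delta\colon G\to G_1$ with $[G_1:\delta(G)]=1/t$ and an element $\rho$ of the full group of $G_1\ca X_1$ such that $\Psi=\rho\circ\Phi$ satisfies $\Psi(gx)=\delta(g)\Psi(x)$ for all $g\in G$ and almost all $x\in X$.
\end{enumerate}
\end{thm}

\section{Outer automorphisms of the group factors}

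\subsection{Uniqueness of the Cartan subalgebra}

\begin{prop}\label{Prop:Cartan}
Let $V\le G_0$ be normal subgroups of a countable group $G$. Suppose that $V$ is abelian, $G_0/V$ is non-abelian free, and $K=G/G_0$ is torsion-free non-elementary hyperbolic. Suppose also that $G/V\ca\widehat V$ is free and $G_0/V\ca\widehat V$ is ergodic. Then every Cartan subalgebra of the \emph{II}$_1$ factor $\LL(G)$ is unitarily conjugate to $\LL(V)$.
\end{prop}

Throughout this subsection, $\M=\LL(G)$, $\cN=\LL(G_0)$, and $E=E_\cN$. For $x\in\M$ and $k=gG_0\in K$, let $x_k=E(xu_g^*)u_g\in\cN u_g$. The maps $x\mapsto x_k$ are $\cN$-bimodular, and $x=\sum_kx_k$ in $\|\cdot\|_2$. The next lemma takes the place of \cite[Proposition 3.6]{CIK15}. It only uses that $K$ is torsion-free.

\begin{lem}\label{Lem:tf}
If $\cP\subset\M$ is maximal abelian and $\cP\prec_\M\cN$, then there is a non-zero partial isometry $v\in\M$ with $v^*v\in\cP$ and $v\cP v^*\subset\cN$.
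\end{lem}

\begin{proof}
Take $p,q,\psi,v$ as in Lemma \ref{Lem:masa}, and put
$$
\cC=\psi(\cP p),\qquad \cD=\cC'\cap q\M q,\qquad e=vv^*\in\cD.
$$
Since $\cP$ is maximal abelian, $v^*v\in\cP$ and $\cC e=v\cP v^*$ is maximal abelian in $e\M e$. Hence $e\cD e=\cC e$. Since $\cC$ is maximal abelian in $q\cN q$, the map $E$ restricts to the trace preserving expectation of $\cD$ onto its central subalgebra $\cC$. In particular, $E(xy)=E(yx)$ for $x,y\in\cD$. Cutting $q$, $\psi$ and $v$ by a spectral projection of $E(e)\in\cC$, we may assume that $E(e)\ge\kappa q$ for some $\kappa>0$. It suffices to prove that $e\in\cN$.

We first note that, for every projection $f\in\cD$,
\begin{equation}\label{Eq:small}
\|E(f)\|<\kappa\quad\Longrightarrow\quad fe=0.
\end{equation}
Indeed, the right support of $fe$ lies in $e\cD e$, so it equals $ce$ for a projection $c\in\cC$. It is equivalent in $\cD$ to a subprojection of $f$. Thus $E(f)\ge E(ce)\ge\kappa c$, which forces $c=0$.

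Suppose that $e_k\ne0$ for some $k=gG_0\ne1$. By bimodularity, $e_k\in\cD$, so the partial isometry $w$ in its polar decomposition belongs to $\cD\cap\cN u_g$. The projections $w^*w$ and $ww^*$ lie in $\cD\cap\cN=\cC$ and have the same image under $E$. So they equal one non-zero projection $z\in\cC$, and $w$ is a unitary of $\cD z$. As $k$ has infinite order, $E(w^j)=0$ for all $j\ne0$. Hence $E(\phi(w))=\big(\int_\TT\phi\big)z$ for every bounded Borel function $\phi$ on $\TT$. Dividing $\TT$ into $n>1/\kappa$ equal arcs, we write $z$ as a sum of projections $f_1,\ldots,f_n\in\cD$ with $E(f_i)=z/n$. By \eqref{Eq:small}, $ze=0$. This contradicts $E(ze)\ge\kappa z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Cartan}]
By freeness and ergodicity, $\M$ and $\cN$ are II$_1$ factors. Let $\cP\subset\M$ be a Cartan subalgebra. As in \cite{CIK15}, consider the embedding $\Delta\colon\M\to\M\ovt\LL(K)$ given by $\Delta(u_g)=u_g\otimes u_{gG_0}$, so that $\Delta(x)=\sum_kx_k\otimes u_k$.

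The normalizer of $\Delta(\cP)$ generates a von Neumann algebra containing $\Delta(\M)$. In the second alternative of Theorem \ref{Thm:PV}(a), the state provided by relative amenability is central for this whole algebra, and in particular is invariant under every $\Ad(\Delta(u_g))$. Its restriction to $1\otimes\ell^\infty(K)$ would be an invariant mean on the non-amenable group $K$. Therefore $\Delta(\cP)\prec_{\M\ovt\LL(K)}\M\otimes1$.

It follows that $\cP\prec_\M\cN$. Otherwise, there would be unitaries $a_n\in\cP$ with $\|(a_n)_k\|_2\to0$ for all $k\in K$. For $x,y\in\M$ and $k,l\in K$, we would get
$$
\big\|E_{\M\otimes1}\big((x\otimes u_k)\Delta(a_n)(y\otimes u_l)\big)\big\|_2=\|x(a_n)_{k^{-1}l^{-1}}y\|_2\to0.
$$
By linearity and density, this contradicts the previous paragraph.

Let $v$ be given by Lemma \ref{Lem:tf}. Cutting it by a projection of $\cP$, we may assume that $\tau(v^*v)=1/n$ for an integer $n$. Choose projections $p_1,\ldots,p_n\in\cP$ with sum $1$, and unitaries $y_i$ normalizing $\cP$ with $y_ip_iy_i^*=v^*v$. Since $\cN$ is a II$_1$ factor, there are $z_i\in\cN$ with $z_i^*z_i=vv^*$ and $\sum_iz_iz_i^*=1$. Then $u=\sum_iz_ivy_i$ is a unitary and $u\cP u^*\subset\cN$. By Dye's theorem, $u\cP u^*$ is Cartan in $\cN$. Finally, $G_0/V$ is free, so $G_0\cong V\rtimes(G_0/V)$ and $\cN\cong\LL^\infty(\widehat V)\rtimes(G_0/V)$. Theorem \ref{Thm:PV}(b) completes the proof.
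\end{proof}

\subsection{Computation of the outer automorphism groups}

For every marker $\Lambda$, apply Proposition \ref{Prop:H}(c) to the $H$-set $I_\Lambda=H\sqcup H/\Lambda$. We obtain an extension $\e\colon W_\Lambda\to H$, and we put
$$
G_\Lambda=\e^{-1}(B),\qquad \M_\Lambda=\LL(G_\Lambda),\qquad X_\Lambda=\TT^{I_\Lambda},\qquad \A_\Lambda=\LL(\ZZ^{(I_\Lambda)})=\LL^\infty(X_\Lambda).
$$
The group $G_\Lambda$ is perfect and has property (T). The action $H\ca X_\Lambda$ is free, because $I_\Lambda$ contains a free orbit. All $S$-orbits in $I_\Lambda$ are infinite, because $S\lhd H$ and $[S:\Lambda]=\infty$. So Proposition \ref{Prop:Cartan} applies with $G_0=\e^{-1}(S)$. Thus $\M_\Lambda$ is a II$_1$ factor, $G_\Lambda$ is ICC, and every Cartan subalgebra of $\M_\Lambda$ is unitarily conjugate to $\A_\Lambda$.

For $w\in W_\Lambda$, define $\theta_w\in\Aut(\M_\Lambda)$ by $\theta_w(u_g)=u_{wgw^{-1}}$. It restricts to $\sigma_{\e(w)}$ on $\A_\Lambda$, and it is inner if $w\in G_\Lambda$.

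\begin{prop}\label{Prop:iso}
Let $\Lambda,\Sigma$ be markers, $p\in\M_\Sigma$ a projection, and $\theta\colon\M_\Lambda\to p\M_\Sigma p$ a $*$-isomorphism. Then $p=1$. Moreover, after composing $\theta$ with an inner automorphism and with some $\theta_w$, $w\in W_\Sigma$, we have
\begin{equation}\label{Eq:conj}
\theta(\A_\Lambda)=\A_\Sigma\qquad\text{and}\qquad\theta\circ\sigma_b=\sigma_{\delta(b)}\circ\theta\ \text{ on }\A_\Lambda\ \text{ for all }b\in B,
\end{equation}
where $\delta\in\Aut(B)$ satisfies $\delta(\Lambda)\le\Sigma$.
\end{prop}

\begin{proof}
After a unitary conjugation, $p\in\A_\Sigma$. Then $\theta^{-1}(\A_\Sigma p)$ is Cartan in $\M_\Lambda$, so after another one, $\theta(\A_\Lambda)=\A_\Sigma p$. Now $\theta$ induces an isomorphism $\Phi$ from the orbit relation of $B\ca X_\Lambda$ onto the restriction of that of $B\ca X_\Sigma$ to a set of measure $t=\tau(p)$. The group $B$ has property (T), and it is torsion-free since $S$ and $B/S$ are. Let $\delta,\rho,\Psi$ be given by Theorem \ref{Thm:Popa}(b).

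The finite index subgroup $\delta(B)\le B$ has infinite orbits in $I_\Sigma$, so it acts ergodically on $X_\Sigma$. It preserves the set $\Psi(X_\Lambda)$ of measure $t$. Hence $t=1$, that is, $p=1$ and $\delta\in\Aut(B)$. Conjugating by a unitary that induces $\rho$, we obtain \eqref{Eq:conj}.

The group $\Lambda$ fixes a point of $I_\Lambda$, so it is not ergodic on $X_\Lambda$. By \eqref{Eq:conj}, $\delta(\Lambda)$ is not ergodic on $X_\Sigma$, so it has a finite orbit in $I_\Sigma$. Every stabilizer of $H\ca I_\Sigma$ lies in a conjugate of $\Sigma$. Thus, for some $h\in H$, a finite index subgroup of $h\delta(\Lambda)h^{-1}\le B$ is contained in $\Sigma$. By (M1), $h\delta(\Lambda)h^{-1}\le\Sigma$. Composing $\theta$ with $\theta_w$, where $\e(w)=h$, replaces $\delta$ by $\Ad(h)\circ\delta$ and finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Fix a marker $\Lambda$ and omit it from the subscripts. Proposition \ref{Prop:iso} gives $\mathcal F(\M)=\{1\}$. We show that the homomorphism
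$$
\Theta\colon Q\cong W/G\longrightarrow\Out(\M)
$$
induced by $w\mapsto\theta_w$ is bijective.

If $\theta_w=\Ad(u)$, then $u$ normalizes $\A$, so $\e(w)x\in Bx$ for almost all $x\in X$. As $H$ acts freely, $\e(w)\in B$, that is, $w\in G$. Thus $\Theta$ is injective.

Let $\theta\in\Aut(\M)$. By Proposition \ref{Prop:iso}, modulo the image of $\Theta$ we may assume that $\theta$ satisfies \eqref{Eq:conj} with $\delta(\Lambda)\le\Lambda$. By (M2), $\delta$ is inner. Composing $\theta$ with $\Ad(u_g)$ for a suitable $g\in G$, we arrange that $\delta=\mathrm{id}$. Then, for every $g\in G$, the unitaries $\theta(u_g)$ and $u_g$ induce the same automorphism of $\A$. Hence
$$
c_g=\theta(u_g)u_g^*\in\A'\cap\M=\A,\qquad\text{and}\qquad c_{gh}=c_g\,\sigma_{\e(g)}(c_h).
$$
Apply Theorem \ref{Thm:Popa}(a) to $G$, acting on $I$ through $\e$. Since $G$ is perfect, we get a unitary $v\in\A$ with $c_g=vu_gv^*u_g^*$ for all $g\in G$. This means that $\theta=\Ad(v)$. Thus $\Theta$ is surjective, and $\Out(\M)\cong Q$.

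The map $\Theta$ factors through $\Out(G)$, so $\Out(G)\to\Out(\M)$ is onto. It is injective for the usual reason. Suppose that $\alpha\in\Aut(G)$ induces $\Ad(u)$, and let $O\subset G$ be the finite set where the Fourier coefficients of $u$ have maximal modulus. Then $\alpha(g)Og^{-1}=O$ for all $g\in G$. So $O^{-1}O$ is finite and conjugation invariant. By the ICC property, $O$ is a single element $k$, and $\alpha=\Ad(k)$.

Finally, suppose that $\M_\Lambda$ and $\M_\Sigma$ are stably isomorphic. By Proposition \ref{Prop:iso}, they are isomorphic, and there are $\alpha,\beta\in\Aut(B)$ with $\alpha(\Lambda)\le\Sigma$ and $\beta(\Sigma)\le\Lambda$. Condition (M2) for $\beta\circ\alpha$ gives $\Lambda=\beta(\alpha(\Lambda))\le\beta(\Sigma)\le\Lambda$, so $\Sigma=\beta^{-1}(\Lambda)$. Since $\Aut(B)$ is countable, each stable isomorphism class arises from only countably many markers. By Proposition \ref{Prop:marker}, there are $2^{\aleph_0}$ classes.
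\end{proof}

\end{document}
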